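\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Sph}{\mathbb S}
\newcommand{\D}{\mathbb D}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mathfrak g}
\newcommand{\ad}{\mathrm{Ad}}
\newcommand{\ra}{\longrightarrow}
\newcommand{\hC}{\widehat C}
\newcommand{\hH}{\widehat H}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
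\DeclareMathOperator{\haut}{haut}
\DeclareMathOperator*{\colim}{colim}

\title{The limit of the tower from gauge groups to string topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malkiewich's tower interpolates between the suspension spectrum of the gauge group of a principal $G$-bundle $\mc P\to M$ and the Thom spectrum $(\mc P^\ad)^{-TM}$. We determine when it converges. For an arbitrary connected group $G$, it converges if and only if the gauge group is connected and $\pi_kG$ has finite exponent up to the top degree of $H^*(M;\Q)$. A more general criterion covers all compact Lie groups, and shows that the string topology tower of an aspherical manifold converges. For connected $G$ of finite type we also compute the limit when convergence fails: after $p$-completion, its homotopy groups are a completion of the stable homotopy groups of the gauge group.
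\end{abstract}

\maketitle
\tableofcontents
\parskip 1ex

\section{Introduction}

Let $M$ be a closed connected smooth manifold of dimension $d$. The loop product of Chas and Sullivan \cite{CS} is realized by a ring spectrum $LM^{-TM}$ \cite{CJ1}. More generally, each principal $G$-bundle $\mc P\to M$ has a ring spectrum $(\mc P^\ad)^{-TM}$ \cite{GS}, and Cohen and Jones \cite{CJ2} recognized it as the linearization of the gauge group $\mc G=\Gamma(\mc P^\ad)$. String topology is the case $G\simeq\Omega M$, $\mc P\simeq *$, in which $\mc G\simeq\Omega_{\mathrm{id}}\haut(M)$.

The main theorems of \cite{Mal} extend this linearization to a tower
\[ F=\Sigma^\infty_+\mc G\ra\cdots\ra P_nF\ra\cdots\ra P_2F\ra P_1F\simeq(\mc P^\ad)^{-TM}. \]
It consists of the universal $n$-excisive approximations of the functor $Y\mapsto\Sigma^\infty\Map_M(Y,\mc P^\ad\amalg M)$ on retractive spaces over $M$, evaluated at $M\amalg M$. The layers are Thom spectra over labeled configuration spaces of $M$. The goal of this paper is to find out how much of $\mc G$ the tower recovers.

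Write $P_\infty F$ for the homotopy limit. The tower \emph{converges} if $F\to P_\infty F$ is an equivalence. It \emph{converges strongly} if $H_jF\to\{H_jP_nF\}$ is a pro-isomorphism for every $j$. For towers of section spaces, Malkiewich proves convergence when the fibers are $d$-connected \cite[\S9]{Mal}. The same range appears in Arone's theorem on mapping spaces \cite{Aro} and in its recent extension by Aumonier \cite{Aum}. No nontrivial compact connected Lie group is in this range once $d\geq3$.

Our first result replaces this hypothesis by a necessary and sufficient one. It makes no finiteness assumption on $G$. Let $d_\Q\le d$ be the top degree in which $H^*(M;\Q)$ is nonzero.

\begin{thm}\label{A}
For any path-connected topological group $G$, the following are equivalent.
\begin{enumerate}
\item The tower converges.
\item The tower converges strongly.
\item $\mc G$ is connected, and $\pi_kG$ has finite exponent for all $k\le d_\Q$.
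\end{enumerate}
\end{thm}

This is a special case of a theorem that allows $G$ to be disconnected. Let $\Theta$ be the group of sections of the covering of $M$ formed by the components of the fibers of $\mc P^\ad$. Each $\sigma\in\Theta$ selects a subbundle $E_\sigma\subset\mc P^\ad$ with connected fibers. Let $E=E_1$ be the bundle of identity components, and let $\psi:E\to E$ be the squaring map. In string topology, $\Theta$ is the center of $\pi_1M$, $E$ is the space of contractible loops, and $\psi$ traverses a loop twice. Consider three conditions.
\begin{itemize}
\item[(a)] The homomorphism $\pi_0\mc G\to\Theta$ is injective.
\item[(b)] The cokernel of $\psi_*-2$ on $H_j(E^{-TM};\Z)$ has finite exponent for all $j\le0$.
\item[(c)] If $H_d(E_\sigma;\Q^{or})\to H_d(M;\Q^{or})$ is nonzero, then $\sigma$ is in the image of $\pi_0\mc G$. Here $\Q^{or}$ is the orientation system of $M$.
\end{itemize}

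\begin{thm}\label{B}
For any topological group $G$, convergence of the tower implies \textup{(a)} and \textup{(b)}. Suppose that one of the following holds:
\begin{itemize}
\item $\pi_0\mc G\to\Theta$ is surjective.
\item Its image has finite index, and $\pi_kG$ is finitely generated for all $k\geq1$.
\end{itemize}
Then convergence and strong convergence are both equivalent to \textup{(a)}, \textup{(b)} and \textup{(c)} together.
\end{thm}

This settles the question for all connected groups and all compact Lie groups. It settles it for string topology whenever $M$ is aspherical, or $\pi_1M$ is finite, or $\pi_1M$ has trivial center. If neither hypothesis holds, we prove only the necessity statement.

For Lie groups the criterion usually fails. The last theorem says what the limit is in that case.

\begin{thm}\label{C}
Let $G$ be connected with finitely generated homotopy groups, and let $I\subset\Z[\pi_0\mc G]$ be the augmentation ideal.
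\begin{enumerate}
\item For every prime $p$, the map $F\to P_\infty F$ induces an isomorphism
\[ \lim_n\ \pi_jF/(p,I)^n\pi_jF\ \cong\ \pi_j\big((P_\infty F)^\wedge_p\big). \]
It is an equivalence after $p$-completion if and only if $\pi_0\mc G$ is a finite $p$-group.
\item Let $\mathfrak h\subset H_*((\mc P^\ad)^{-TM};\Q)$ be the generalized eigenspace of $\psi_*$ for the eigenvalue $2$. The fiber of $P_\infty F\to\prod_p(P_\infty F)^\wedge_p$ has $j$th homotopy group
\[ \prod_{w\geq0}(\Sym^w\mathfrak h)_{j+1}\otimes\widehat\Z/\Z, \]
where $\Sym^w$ is the graded symmetric power.
\end{enumerate}
\end{thm}

\begin{rmk}
It is remarked in \cite[\S4.2]{Mal} that the string topology tower diverges, because the connectivity of its layers tends to $-\infty$. We confirm divergence for simply connected $M$ of positive dimension. However, the negative homotopy groups of the layers can cancel. The tower converges for every aspherical manifold, and it converges $2$-adically for every sphere.
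\end{rmk}

We work with Anderson's cosimplicial model \cite{And}. Bousfield \cite{Bou} gave sufficient conditions for the convergence of homology spectral sequences of this kind, in terms of the groups $H^s(M;\pi_tG)$. Shipley \cite{Shi} proved strong and exotic convergence theorems mod $p$, under finite type hypotheses and without connectivity hypotheses; see also \cite{Fre}. Following Bendersky and Gitler \cite{BG}, Podkorytov \cite{Pod} compared Anderson's model with Arone's, and deduced mod $p$ convergence for targets whose homotopy groups are finite $p$-groups. Theorem \ref{C}(1) is close to these results and to Dwyer's \cite{Dw2}. Our main contribution is the exact integral criterion of Theorems \ref{A} and \ref{B}. The link between $\psi$ and the rational homotopy of $\Omega\haut(M)$ is due to F\'elix and Thomas \cite{FT}.

The paper is arranged as follows. Section \ref{cosimp} sets up the cosimplicial model, and Section \ref{weights} reinterprets condition (b). In Section \ref{examples} we deduce Theorem \ref{A} from Theorem \ref{B} and give examples. Section \ref{vanishing} contains the central step: after dividing the model by the gauge group, its mod $p$ cohomology is concentrated in degree zero and lifts to integral coefficients. This allows a rational calculation to control all primes. Sections \ref{suff}--\ref{disc} prove Theorem \ref{B}, and Section \ref{limit} proves Theorem \ref{C}.

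\section{Towers and cosimplicial spaces}\label{cosimp}

We work in the $\infty$-categories of spaces and spectra. A fibration over $M$ is regarded as a local system, and $\Gamma$ denotes its sections. Chain complexes are regarded as $H\Z$-modules, so their homology is written $\pi_*$. A spectrum is \emph{connected} if $\pi_j=0$ for $j\le0$. The letter $R$ stands for $\Z$ or $\Fp$.

An \emph{isogeny} is a homomorphism of abelian groups whose kernel and cokernel have finite exponent. A map of spectra is an isogeny if it is one on each homotopy group. For bounded below spectra, it is equivalent to ask this on each homology group.

\subsection{Continuous cohomology}

\begin{df}
For a cosimplicial space $Y$, put $S_rY=\Tot_r\Sigma^\infty_+Y$ and $S_\infty Y=\lim_rS_rY$. For an abelian group $A$, put
\[ \hC(Y;A)=\colim_rC^*(S_rY;A)\simeq|C^*(Y^\bullet;A)|, \]
and write $\hH^*(Y;A)$ for its cohomology.
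\begin{itemize}
\item A map is an \emph{$R$-equivalence} if it is an isomorphism on $\hH^*(-;A)$ for all $R$-modules $A$.
\item $Y$ is \emph{$R$-acyclic} if $Y\to*$ is an $R$-equivalence.
\item $Y$ is \emph{$R$-thin} if $\hH^j(Y;A)=0$ for all $j>0$ and all $R$-modules $A$.
\end{itemize}
\end{df}

We also allow $A$ to be a complex with $\pi_jA=0$ for large $j$. Each $S_rY$ is bounded below, so
\begin{equation}\label{trunc}
\hC(Y;A)\simeq\colim_n\hC(Y;\tau_{\geq-n}A).
\end{equation}

\begin{lem}\label{pro}
A map of towers of bounded below spectra is an isomorphism on $\colim H^*(-;A)$ for all $R$-modules $A$ if and only if it is a pro-isomorphism on each $H_j(-;R)$. Such a map is an equivalence on limits if $R=\Z$, and on $p$-completed limits if $R=\Fp$.
\end{lem}

\begin{proof}
Let $\{C_r\}$ be the tower of cofibers, and take $R=\Z$. Suppose that $\colim H^*(C_r;A)=0$ for all $A$. Since $\tau_{\le j}C_r$ has a finite Postnikov tower, the map $C_{r'}\to\tau_{\le j}C_r$ is null for large $r'$. So $\{H_jC_r\}$ and $\{\pi_jC_r\}$ are pro-zero, and $\lim C_r=0$. The converse follows from the universal coefficient theorem. For $R=\Fp$, apply this case to $\{C_r/p\}$.
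\end{proof}

\begin{lem}\label{prod}
Finite products of $R$-equivalences are $R$-equivalences. Finite products of $R$-thin cosimplicial spaces are $R$-thin.
\end{lem}

\begin{proof}
Since $\Delta^{\mathrm{op}}$ is sifted, $\hC(Y\times Z;A)\simeq\colim_r\hC(Y;A_r)$, where $A_r=C^*(S_rZ;A)$. With \eqref{trunc}, this gives the first claim.

Now let $Y$ and $Z$ be thin, and let $j>0$. The elements of $H^j(S_rZ;A)$ together form a single class with coefficients in a product of copies of $A$. So they all die at the same later stage. By \eqref{trunc}, we may therefore replace $A_r$ in the colimit by the bounded complex $\tau_{\geq0}A_r$. Since $Y$ is thin, $\hC(Y;\tau_{\geq0}A_r)$ has no cohomology in positive degrees.
\end{proof}

Let $L$ be a connected based space and $N$ a local system of connective spectra on $L$. The cobar construction $\Cob(N)$ is the cosimplicial spectrum $[n]\mapsto(\colim_LN)\wedge(L^{\times n})_+$, coaugmented by the fiber $N_*$. The functor $\Tot_r\Cob$ is exact. It preserves connectivity, because the $n$th normalized term is $(\colim_LN)\wedge L^{\wedge n}$.

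\begin{lem}[Dwyer \cite{Dw1}]\label{dwyer}
If $\pi_1L$ acts nilpotently on each homotopy group of $N_*$, then $\pi_jN_*\to\{\pi_j\Tot_r\Cob(N)\}$ is a pro-isomorphism for all $j$.
\end{lem}

\begin{proof}
If $N$ is constant then $\Cob(N)$ is split. Exactness gives the result for the Postnikov sections of $N$, and connectivity gives it for $N$.
\end{proof}

Taking $N$ to be the chains on the fibers of a fibration, one cosimplicial degree at a time, gives the following.

\begin{cor}\label{EM}
Let $Y\to Z\to L$ be a fiber sequence of cosimplicial spaces, with $L$ based and levelwise connected. If $\pi_1L^s$ acts nilpotently on $H_jY^s$ for all $s$ and $j$, then
\[ \hC(Y;A)\simeq\big|[n]\mapsto\hC(Z\times L^{\times n};A)\big|. \]
In particular, if $Z$ and $L$ are $R$-thin then so is $Y$.
\end{cor}

\subsection{A model for the tower}

\begin{lem}\label{comp}
Let $Y$ be a cosimplicial space. Let $Y'\subset Y$ consist of the components which come from the equalizer of $d^0,d^1:\pi_0Y^0\to\pi_0Y^1$. Then $Y'\to Y$ is a $\Z$-equivalence.
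\end{lem}

\begin{proof}
Let $\mc O$ be the simplicial ring of integer-valued functions on $\pi_0Y$, and $\mc I$ the ideal of functions vanishing on $\pi_0Y'$. Given $f\in\mc I_0$, define $v\in\mc I_1$ by $v(d^0y)=f(y)$, and by $v=0$ off the image of $d^0$. An equation $d^1y=d^0y'$ forces $y=y'\in\pi_0Y'^0$. So $vd^0=f$ and $vd^1=0$, which shows that $\pi_0\mc I=0$.

Let $\mc M$ be the kernel of the surjection of simplicial $\mc O$-modules $H^q(Y;A)\to H^q(Y';A)$. In each degree $\mc I$ is a direct factor of $\mc O$, and $\mc M=\mc I\otimes_{\mc O}\mc M=\mc I\otimes^L_{\mc O}\mc M$. Thus if $\mc M$ is $n$-connective then it is $(n+1)$-connective. Hence $\mc M$ is contractible for every $q$, and the lemma follows.
\end{proof}

Fix a finite $d$-dimensional simplicial set $X$ with $|X|\cong M$. A local system $V$ of spaces or spectra on $M$ gives a cosimplicial object
\[ V^s=\prod_{x\in X_s}V_x,\qquad\Tot V^\bullet\simeq\Gamma(V). \]
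The next statement is a fiberwise version of the comparison in \cite{BG,Pod}.

\begin{prop}\label{model}
There is a map of pro-spectra
\[ \Big\{\bigvee_{\sigma\in\Theta}S_rE_\sigma^\bullet\Big\}_r\ra\{P_nF\}_n \]
under $F=\bigvee_\sigma\Sigma^\infty_+\Gamma(E_\sigma)$ which is a pro-isomorphism on homology and an equivalence on limits.
\end{prop}

\begin{proof}
Let $V=\mc P^\ad\amalg M$. On a finite set $U$ over $M$, Malkiewich's functor has the value $\Phi(U)=\Sigma^\infty\prod_{u\in U}V_u$. For a presheaf $W$ on finite sets over $M$, let $\langle W,\Phi\rangle_n$ be the spectrum of natural maps $\Sigma^\infty_+W\to\Phi$ on the sets with at most $n$ points.

The functor $Y\mapsto\langle\Map_M(-,Y),\Phi\rangle_n$ agrees with $\Phi$ on those sets. It is $n$-excisive, because $\Map_M(U,Y)$ is a product of $|U|$ homotopy fibers of $Y\to M$. A map of $n$-excisive functors is an equivalence if it is one on sets with at most $n$ points \cite[Prop.~2.3]{Mal}. So this functor is the $n$th approximation, and $P_nF\simeq\langle*,\Phi\rangle_n$.

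Let $W_r$ be the colimit of $\Map_M(-,X_s)$ over $\Delta_{\le r}^{\mathrm{op}}$. If $n\geq|X_r|$, the Yoneda lemma gives $\langle W_r,\Phi\rangle_n\simeq\Tot_r\Sigma^\infty V^\bullet$. On the other hand, $W_r(U)$ is a homotopy fiber of the inclusion of the $r$-skeleton of $X^U$. So if $r\geq nd$ then $\langle W_r,\Phi\rangle_n\simeq P_nF$. This double tower identifies the pro-spectra $\{P_nF\}$ and $\{\Tot_r\Sigma^\infty V^\bullet\}$.

Since $M$ is connected, the equalizer in Lemma \ref{comp} for $V^\bullet$ is $\Theta\amalg*$. Remove the basepoint summand and apply Lemma \ref{pro}.
\end{proof}

We call $\Sigma^\infty_+\Gamma(E_\sigma)\to\{S_rE^\bullet_\sigma\}$ the \emph{tower of $E_\sigma$}.

\subsection{Infinite loop spaces}

A cosimplicial spectrum has \emph{finite length} if almost all of its normalized terms vanish. Constant objects have finite length. So does $V^\bullet$, for any local system of spectra $V$. Put
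\[ \mc K_rW=\Map_*\big((\Delta[r]/\partial\Delta[r])_\bullet,\Sigma^rW\big),\qquad K_rW=\Omega^\infty\mc K_rW. \]
Passing to $\Tot$ towers is an equivalence from cosimplicial spectra to towers of spectra \cite[1.2.4.1]{Lur}. The tower of $\mc K_rW$ is zero below stage $r$ and is $W$ from then on. Therefore
\begin{equation}\label{adj}
\Map(\mc L,\mc K_rW)\simeq\Map(\Tot_r\mc L,W).
\end{equation}

We also use the Goodwillie tower $\Sigma^\infty\Omega^\infty W\to\{T_nW\}$. Its layers are $\D_wW=(W^{\wedge w})_{h\Sigma_w}$ for $w\geq1$. For connected $W$, the connectivity of the map to $T_nW$ tends to infinity with $n$ \cite{AK}.

\begin{lem}\label{inv}
If $\mc L$ has finite length then so does $\D_w\mc L$, and $\Tot\D_w\mc L\simeq\D_w\Tot\mc L$. Let $f$ be a map of levelwise connected cosimplicial spectra of finite length.
\begin{enumerate}
\item If $\Tot f$ is an equivalence, then $\Omega^\infty f$ is a $\Z$-equivalence.
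\item If $\Tot f$ is an isogeny, then $\Omega^\infty f$ is an isomorphism on $\hH^*(-;A)\otimes\Q$ for all $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Every object of finite length is a finite extension of objects $\mc K_rW$. The smash product of two of these is the cotensor of a spectrum with a finite simplicial set. It follows that smash products preserve finite length and commute with $\Tot$ on such objects. Homotopy orbits commute with normalization and with $\Tot_r$, which proves the first sentence.

By connectivity, $\hC(\Omega^\infty\mc L;A)\simeq A\oplus\colim_n|C^*(T_n\mc L;A)|$. The colimit is filtered with quotients $C^*(\D_w\Tot\mc L;A)$. This proves (1). It also proves (2), since $\D_w$ preserves isogenies of bounded below spectra.
\end{proof}

\section{Linearization up to isogeny}\label{weights}

Call a $\Z[t]$-module \emph{negligible} if it is killed by a polynomial $m\prod_i(t-2^{w_i})$ with $m\neq0$ and all $w_i\geq2$. Negligible modules form a Serre class. If $t$ acts as $2$, negligible means finite exponent. On the homology and homotopy of a loop space we let $t$ act by the squaring map, so that $t=2$ on homotopy groups.

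\begin{lem}\label{hur}
\begin{enumerate}
\item If $Y$ is a connected loop space and $j\geq1$, the Hurewicz map $\pi_jY\to H_jY$ has negligible kernel and cokernel.
\item Any based map of connected loop spaces which is an isogeny on homotopy groups is an isogeny on homology groups.
\end{enumerate}
\end{lem}

\begin{proof}
First let $Y=\Omega^\infty W$ with $W=\Sigma^nH\pi$. The groups $H_jW$ have finite exponent for $j>n$. The self-map $2$ of $W$ acts as $2^w$ on $H_*(W^{\wedge w})$, so $t-2^w$ is nilpotent on each $H_j\D_wW$. Hence (1) follows from the Goodwillie tower.

In general, induct over the Postnikov fibrations $K\to Y_n\to Y_{n-1}$. Each reduced homology group of $K$ or $Y_{n-1}$ has a finite filtration whose quotients either have finite exponent or have $t=2^w$ with $w\geq1$. Tensor and torsion products of two such groups are negligible. So the terms $E^2_{a,b}$ of the Serre spectral sequence are negligible for $a,b>0$, and $H_j(Y_n,K)\to H_j(Y_{n-1},*)$ is an isomorphism modulo negligible modules. The five lemma finishes (1).

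For Eilenberg--Mac\,Lane spaces, (2) follows from the Goodwillie tower. The same Serre spectral sequences give the general case.
\end{proof}

Write $\mc G_1=\Gamma(E)$. Condition (a) says that $\mc G_1$ is connected. The next result provides a substitute for the bundle of Lie algebras of $E$.

\begin{prop}\label{lin}
There is a local system $\g$ of connected chain complexes on $M$, with $\pi_j\g_x=H_j(E_x)/(t-2)$, and a based map $\lambda:E\to\Omega^\infty\g$ with the following properties.
\begin{enumerate}
\item $\pi_jE_x\to\pi_j\g_x$ is an isogeny for all $j$.
\item $\pi_j\mc G_1\to\pi_j\Gamma\g$ is an isogeny for $j\geq1$.
\item Condition \textup{(b)} holds if and only if $\pi_j\Gamma\g$ has finite exponent for all $j\le0$.
\item $\pi_*\Gamma\g\otimes\Q$ is the generalized $2$-eigenspace of $\psi_*$ on $H_*(E^{-TM};\Q)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C$ be the reduced chains on the fibers of $E$. Using $\psi$, regard it as a local system of $\Z[t]$-complexes. Put $W_j=\pi_jC/(t-2)$. By Lemma \ref{hur}, every nonzero multiple of the projection $\pi_jC\to W_j$ has negligible kernel and cokernel.

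We construct maps $C\to\g_n$, starting with $\g_0=0$. The object $\g_n$ will have homotopy groups $W_j$ for $j\le n$ and no others, and the map will induce nonzero multiples of the projections in those degrees. Given $\g_{n-1}$, let $K=\fib(C\to\g_{n-1})$. Then $\pi_nK=\pi_nC$, and the lower homotopy groups of $K$ are negligible. The obstruction to realizing the projection by a map $K\to\Sigma^nW_n$ lies in $[\tau_{<n}K,\Sigma^{n+1}W_n]$. This $\Z[t]$-module is negligible and is killed by $t-2$, so it has finite exponent. Some nonzero multiple of the projection is therefore realized. Let $\g_n$ be the pushout of $C\leftarrow K\to\Sigma^nW_n$.

Put $\g=\lim\g_n$, and let $\lambda$ be adjoint to $C\to\g$. Lemma \ref{hur} gives (1).

We prove (2) for sections over any finite complex over $M$, by induction on the dimension and the number of cells. Attaching a cell gives a homotopy pullback of section spaces. In positive degrees its Mayer--Vietoris sequence consists of abelian groups, so the five lemma applies.

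By Poincar\'e duality, $H_j(E^{-TM})=H^{-j}(M)\oplus\pi_j\Gamma C$, with $t=1$ on the first summand. The fiber of $C\to\g$ has negligible homotopy groups, and $M$ is a finite complex. So $\pi_j\Gamma C\to\pi_j\Gamma\g$ has negligible kernel and cokernel, and it becomes an isogeny modulo $t-2$. Since $t-2$ is nilpotent on $\pi_j\Gamma\g$, we obtain (3) and (4).
\end{proof}

\section{Examples and calculations}\label{examples}

\begin{proof}[Proof of Theorem \ref{A}, given Theorem \ref{B}]
If $G$ is connected then $\Theta$ is trivial, so we only have to identify condition (b). The local systems $\pi_b\g$ are constant, and there is a spectral sequence
\[ H^a(M;\pi_b\g)\Longrightarrow\pi_{b-a}\Gamma\g. \]
Up to isogeny, the term on the left is a sum of $\dim H^a(M;\Q)$ copies of $\pi_bG$. If every $\pi_bG$ has finite exponent then (b) holds. Otherwise, let $k$ be the least degree in which this fails. Modulo groups of finite exponent, the spectral sequence is concentrated in $a\le d_\Q$ and $b\geq k$, and its nonzero corner term survives. So $k-d_\Q$ is the least degree in which $\pi_*\Gamma\g$ does not have finite exponent. By Prop.~\ref{lin}, (b) holds exactly when $k>d_\Q$.
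\end{proof}

\begin{ex}
If $M$ is rationally acyclic and $G$ is connected, the tower converges exactly when $\mc G$ is connected. Take the trivial $SU(2)$-bundle over $\mathbb{RP}^4$. Since $H^3(\mathbb{RP}^4;\Z)=0$, Steenrod's classification identifies $\pi_0\mc G=[\mathbb{RP}^4,S^3]$ with the cokernel of
\[ Sq^2:H^2(\mathbb{RP}^4;\Z)\ra H^4(\mathbb{RP}^4;\Z/2), \]
which is zero. So the tower converges, although $H^4(M;\pi_4G)$ and $H^4(M;\pi_3G)$ are both nonzero.
\end{ex}

\begin{ex}
Let $M$ be a simply connected $4$-manifold and $G=SU(n)$ with $n\geq3$. The tower diverges, because $\pi_3G=\Z$. But $H^k(M;\pi_kG)=0$ for all $k>0$, so $\mc G$ is connected for every bundle. By Theorem \ref{C}, the tower converges after completion at every prime.

The same happens for a circle bundle over $S^2$. There $\mathfrak h$ is $\Q$ in degrees $1$ and $-1$, and we find $\pi_{-2}P_\infty F\cong\widehat\Z/\Z$.
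\end{ex}

\begin{ex}
Consider the string topology tower. If $M$ is aspherical, every $E_\sigma\to M$ is an equivalence. So the tower converges strongly to the spherical group ring of the center of $\pi_1M$.

If $M$ is simply connected and $d>0$, then $d_\Q=d$ and $\pi_k(\Omega M)\otimes\Q\neq0$ for some $k<d$, so the tower diverges. It converges at $p$ exactly when $\pi_1\haut(M)$ is a finite $p$-group. For $M=S^d$ with $d\geq2$ this group is $\Z/2$, so the tower converges at $2$ and at no other prime.
\end{ex}

\section{Two vanishing theorems}\label{vanishing}

\subsection{Negative degrees}

Let $W$ be a bounded complex. By \eqref{adj} and Lemma \ref{inv}, any levelwise connected $\mc L$ of finite length with $\Tot\mc L\simeq W$ has a $\Z$-equivalence $\Omega^\infty\mc L\to K_rW$ for large $r$. We say that $W$ is \emph{$R$-thin} if these cosimplicial spaces are.

\begin{lem}\label{ab}
Let $W$ be a bounded complex with $\pi_jW=0$ for $j>0$.
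\begin{enumerate}
\item If $\pi_0W$ is free, then $W$ is $\Z$-thin.
\item If $\pi_0W$ is finitely generated, then $W$ is $\Fp$-thin.
\item If $r>j\geq1$, then $\hH^*(K_r\Sigma^{-j}H\Fp;\Fp)$ is $\Fp$, concentrated in degree zero.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $K_1HU$ is the cobar construction on $K(U,1)$. If $U$ is free, then $H_*K(U,1)$ is the exterior coalgebra on $U$. In internal degree $q$, its normalized cobar complex is a finite complex of free groups. By Koszul duality, the cohomology of that complex is the free group $\Sym^qU$ in cosimplicial degree $q$. So the spectral sequence for $\hH^*(K_1HU;A)$ is concentrated in total degree zero, and $HU$ is $\Z$-thin.

By Cor.~\ref{EM}, the fiber of a map of thin complexes is thin. Using a free presentation, $\Sigma^{-j}HU$ is therefore $\Z$-thin for every abelian group $U$ and every $j\geq1$. Since $W$ is the sum of its shifted homotopy groups, Lemma \ref{prod} gives (1).

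If $U$ is a finite abelian $p$-group, it acts nilpotently on $\Fp[U]$. Lemma \ref{dwyer} then shows that $\hH^*(K_1HU;A)$ is the group of functions $U\to A$, in degree zero, for every $\Fp$-module $A$. If $U$ is finite of order prime to $p$, then $K_1HU$ is $\Fp$-acyclic. This gives (2).

For (3) we may take $r$ large. Apply Cor.~\ref{EM} to the path fibration of $K_rH\Fp$ and use the K\"unneth theorem. For $j=1$ the answer is $\Tor^{\mc O}_*(\Fp,\Fp)$, where $\mc O$ is the ring of functions $\Fp\to\Fp$. This is $\Fp$, since $\mc O$ is a product of fields. Repeating the argument gives all $j\geq1$.
\end{proof}

Part (3) is a special case of the results of \cite{Shi,Pod}. The calculation in (1) is the one that underlies the theory of derived binomial rings \cite{Hor,KSZ}. Vanishing statements like the next one belong to the theory of \cite{Bou}; we include a proof because we need arbitrary coefficients.

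\begin{prop}\label{neg}
For every cosimplicial space $Y$ and $\Fp$-module $V$, we have $\hH^j(Y;V)=0$ for $j<0$. Consequently $\hH^0(Y;A)$ is torsion-free for every free abelian group $A$.
\end{prop}

\begin{proof}
Let $j<0$ and $r>-j$. By \eqref{adj}, every class in $H^j(S_rY;\Fp)$ is pulled back from one universal class along a map $Y\to K_r\Sigma^jH\Fp$. By Lemma \ref{ab}(3), the universal class dies at some stage $r'$. So $H^j(S_rY;\Fp)\to H^j(S_{r'}Y;\Fp)$ is zero. The same then holds with coefficients in any product of copies of $\Fp$, and $V$ is a retract of such a product. The last claim follows from the Bockstein sequences.
\end{proof}

\subsection{The quotient by the gauge group}

Let $B$ be the fiberwise classifying space of $E$. It is a local system of simply connected based spaces. The base component $\mc B$ of $\Gamma(B)$ is a classifying space for $\mc G_1$. Define
\[ Q=\fib(\mc B\ra B^\bullet), \]
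where $\mc B$ is regarded as a constant cosimplicial space. This is the homotopy quotient of $E^\bullet$ by $\mc G_1$, and there is a fiber sequence $E^\bullet\to Q\to\mc B$. The group $\pi_1\mc B$ acts on $H_*E^s$ by translations. These act trivially, because $E^s$ is a connected group. So Cor.~\ref{EM} gives
\begin{equation}\label{bar}
\hC(E^\bullet;A)\simeq\big|[n]\mapsto\hC(Q\times\mc B^{\times n};A)\big|.
\end{equation}

\begin{thm}\label{thin}
The cosimplicial space $Q$ is always $\Z$-thin. If the fibers of $E$ have finitely generated homotopy groups, then $Q$ is $\Fp$-acyclic for every $p$.
\end{thm}

\begin{proof}
Let $B_k=\tau_{\le k}B$, and define $\mc B_k$ and $Q_k$ from $B_k$ as above. The connectivity of $Q^s\to Q_k^s$ tends to infinity with $k$, so $\hC(Q;A)\simeq\colim_k\hC(Q_k;A)$. We prove both claims for $Q_k$ by induction, starting from $Q_1=*$.

There is a fiber sequence of based local systems $B_k\to B_{k-1}\to\Omega^\infty\mc H$, where $\mc H=\Sigma^{k+1}H\pi_kB$. Let $U\subset\pi_1\Gamma\mc H$ be the image of $\pi_1\mc B_{k-1}$. Let $H'\to\Gamma\mc H$ be the connected complex which has $\pi_1H'=U$ and the same higher homotopy groups as $\Gamma\mc H$. Then $\mc B_{k-1}$ maps to $\Omega^\infty H'$. This map is surjective on $\pi_1$, so its fiber is $\mc B_k$. We obtain a map of fiber sequences
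\[ \xymatrix{
\mc B_k\ar[r]\ar[d]&\mc B_{k-1}\ar[r]\ar[d]&\Omega^\infty H'\ar[d]\\
B_k^\bullet\ar[r]&B_{k-1}^\bullet\ar[r]&\Omega^\infty\mc H^\bullet .} \]
The vertical fibers form a fiber sequence
\begin{equation}\label{step}
Q_k\ra Q_{k-1}\ra L=\Omega^\infty\mc L,\qquad\mc L=\fib(H'\to\mc H^\bullet).
\end{equation}
Here $\mc L$ is levelwise connected and has finite length. The complex $W=\Tot\mc L$ is bounded, with $\pi_0W=(\pi_1\Gamma\mc H)/U$ and $\pi_jW=0$ for $j>0$.

Components of section spaces over a finite complex are nilpotent when the fibers are nilpotent \cite{Mol}. So the spaces $\mc B_k$ are nilpotent, and all spaces in \eqref{step} are connected and nilpotent. It follows that $\pi_1L^s$ acts nilpotently on the homology groups of $Q_k^s$ \cite[Ch.~II, \S\S4--5]{BK}.

Suppose that $Q_{k-1}$ is $\Z$-thin. We cannot apply Cor.~\ref{EM} directly, because $\pi_0W$ need not be free. Choose a free presentation $0\to U_1\to U_0\to\pi_0W\to0$. Splitting $W$, we get a map $W\to\Sigma HU_1$ whose fiber is $W'=HU_0\oplus\tau_{<0}W$. For large $r$, \eqref{adj} turns it into a map $\mc L\to\mc K_r\Sigma HU_1$. The fiber $\mc L'$ of this map is levelwise connected, has finite length, and has totalization $W'$. So $L'=\Omega^\infty\mc L'$ is $\Z$-thin by Lemma \ref{ab}.

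The composite $Q_{k-1}\to L\to K_r\Sigma HU_1$ is classified by the element
\[ \big[S_rQ_{k-1}\to\Tot_r\mc L=W\to\Sigma HU_1\big]\in H^1(S_rQ_{k-1};U_1). \]
These elements are compatible as $r$ varies. Since $Q_{k-1}$ is thin, they vanish for large $r$. For such $r$,
\[ Q_{k-1}\times_LL'\simeq Q_{k-1}\times K_rHU_1, \]
and this is $\Z$-thin by Lemmas \ref{prod} and \ref{ab}. Now pull back \eqref{step} to $L'$. The action remains nilpotent, so Cor.~\ref{EM} shows that $Q_k$ is $\Z$-thin.

Finally, assume finite generation, and suppose that $Q_{k-1}$ is $\Fp$-acyclic. For an $\Fp$-module $V$, Cor.~\ref{EM} and Lemma \ref{prod} give
\[ \hC(Q_k;V)\simeq\big|[n]\mapsto\hC(L^{\times n};V)\big|. \]
By Lemma \ref{ab}(2), every term is connective, and the zeroth term is $V$. So $Q_k$ is $\Fp$-thin and $V\to\hH^0(Q_k;V)$ is surjective. The basepoint shows that this map is injective. The negative degrees vanish by Prop.~\ref{neg}.
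\end{proof}

\section{Proof that the conditions are sufficient}\label{suff}

\begin{thm}\label{sufficient}
If \textup{(a)} and \textup{(b)} hold, then the tower of $E$ converges strongly.
\end{thm}

\begin{proof}
By Lemma \ref{pro}, we must show that $\mc G_1\to E^\bullet$ is a $\Z$-equivalence. Since $\mc G_1$ is connected, $\lambda$ gives a square
\[ \xymatrix{
\mc G_1\ar[r]\ar[d]&E^\bullet\ar[d]\\
\Omega^\infty\tau_{\geq1}\Gamma\g\ar[r]&\Omega^\infty\g^\bullet .} \]
The vertical maps are levelwise homology isogenies, by Prop.~\ref{lin} and Lemma \ref{hur}(2). By (b), the map $\tau_{\geq1}\Gamma\g\to\Gamma\g$ is an isogeny, so Lemma \ref{inv}(2) applies to the bottom map. Hence for every abelian group $A$,
\begin{equation}\label{rat}
\hH^*(E^\bullet;A)\otimes\Q\cong H^*(\mc G_1;A)\otimes\Q.
\end{equation}

We claim that $Q$ is $\Fp$-acyclic. Let $V$ be an $\Fp$-module, and write $V=A/p$ with $A$ free. By Thm.~\ref{thin} and Prop.~\ref{neg}, only degree zero is in question. Write $\hH^0_{\mathrm{red}}$ for the kernel of restriction to the basepoint, and consider
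\[ \xymatrix{
\hH^0_{\mathrm{red}}(Q;A)\ar[r]\ar[d]&\hH^0_{\mathrm{red}}(E^\bullet;A)\ar[d]\\
\hH^0_{\mathrm{red}}(Q;V)\ar[r]&\hH^0_{\mathrm{red}}(E^\bullet;V).} \]
The left map is surjective, because $\hH^1(Q;A)=0$. The upper right group is torsion by \eqref{rat} and torsion-free by Prop.~\ref{neg}. So the bottom map is zero.

The bottom map is also injective. To see this, filter \eqref{bar} by skeleta. The zeroth stage is $\hC(Q;V)$, and the $n$th quotient is
\[ \Sigma^n\hC\big(Q;\widetilde C^*(\mc B^{\wedge n};V)\big). \]
The coefficient complex has cohomology only in degrees $\geq n$. By Prop.~\ref{neg} and \eqref{trunc}, the quotient has no cohomology in negative degrees. So the cofiber of $\hC(Q;V)\to\hC(E^\bullet;V)$ has no $H^{-1}$. This gives injectivity and proves the claim.

The space $\mc B$ is simply connected, so \eqref{bar}, Lemma \ref{prod} and Lemma \ref{dwyer} now give
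\[ \hC(E^\bullet;V)\simeq\big|[n]\mapsto C^*(\mc B^{\times n};V)\big|\simeq C^*(\mc G_1;V). \]
Let $A$ be any abelian group. Applying this to $A/p$ and $A[p]$, we see that every prime acts invertibly on the fiber of $\hC(E^\bullet;A)\to C^*(\mc G_1;A)$. By \eqref{rat}, the cohomology of this fiber is torsion. So the fiber is zero.
\end{proof}

\section{Proof that the conditions are necessary}\label{nec}

In this section we abbreviate $S_rE^\bullet$ to $S_r$.

\subsection{Components}

\begin{prop}\label{neca}
If the tower of $E$ converges, then \textup{(a)} holds.
\end{prop}

\begin{proof}
Let $\pi=\pi_0\mc G_1$, so that $\pi_0S_\infty=\Z[\pi]$, and let $I$ be the augmentation ideal. The group $\mc G_1$ acts on the tower by translation. The homotopy groups of each layer embed in those of $\Sigma^\infty_+E^s$, where $\pi$ acts trivially. Hence $I^{r+1}$ maps to zero in $\pi_0S_r$.

Suppose that $g\in\pi$ is not the identity, and put
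\[ a_r=(1-g)^{r+1}(1-g^{-1})^{r+1}\in I^{r+1}. \]
Let $\delta:\Z[\pi]\to\Z$ be the coefficient of the identity. Then $\delta(a_r)$ is the sum of the squares of the coefficients of $(1-g)^{r+1}$. It is positive, because the integral group ring of a cyclic group has no nonzero nilpotents.

Each $a_r$ lifts to $\pi_0\fib(S_\infty\to S_r)$. There is a summation map
\[ \prod_r\fib(S_\infty\to S_r)\simeq\lim_n\bigvee_{r<n}\fib(S_n\to S_r)\ra\lim_nS_n=S_\infty. \]
It gives a homomorphism $\prod_r\Z\to\Z[\pi]$ sending the $r$th unit vector to $a_r$. By Specker's theorem \cite[\S94]{Fuc}, every homomorphism $\prod_r\Z\to\Z$ kills almost all unit vectors. Composing with $\delta$ gives a contradiction.
\end{proof}

\subsection{Maps out of the rationals}

Let $JW$ be the spectrum of maps $H\Q\to W$. The functor $J$ preserves limits and takes values in rational spectra. There is a natural exact sequence
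\begin{equation}\label{J}
0\ra\Ext(\Q,\pi_{j+1}W)\ra\pi_jJW\ra\Hom(\Q,\pi_jW)\ra0,
\end{equation}
so $J$ inverts isogenies. Split $S_\infty=\Sph\vee\widetilde S$ using the unit section, and put $N_n=\Tot T_n\g^\bullet$. Then $\lambda$ induces maps $\widetilde S\to N_n$.

\begin{prop}\label{Jcalc}
The group $\pi_jN_n$ is isogenous to $\bigoplus_{w=1}^n\pi_j\D_w\Gamma\g$. The maps $\pi_jJ\widetilde S\to\pi_jJN_n$ are surjective, and
\[ \pi_jJ\widetilde S\cong\prod_{w\geq1}\pi_jJ\D_w\Gamma\g. \]
\end{prop}

\begin{proof}
The maps $\Sigma^\infty E^s\to\Sigma^\infty\Omega^\infty\g^s=\lim_nT_n\g^s$ are isogenies. So $J\widetilde S\simeq\lim_nJN_n$. By Lemma \ref{inv}, the layers of $\{N_n\}$ are $\D_w\Gamma\g$.

Let $t$ act on this tower through the self-map $2$ of $\g$. Then $t-2^w$ is nilpotent on each homotopy group of the $w$th layer. The polynomials $t-2^w$ are pairwise coprime over $\Q$. So the long exact sequences of the tower split up to isogeny, and they split after applying $J$. In particular the tower $\{\pi_jJN_n\}$ consists of split surjections. All three claims follow.
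\end{proof}

Call an abelian group $A$ \emph{complete} if $\Hom(\Q,A)=\Ext(\Q,A)=0$. These are the reduced cotorsion groups. Completeness passes to summands and is invariant under isogeny. The following lemma is in the spirit of the work of Barthel and Bousfield \cite{BB} on the homology of $p$-complete spaces.

\begin{lem}\label{alg}
Let $\epsilon=\pm1$, and let $A_2$ be the quotient of $A\otimes A$ by the relations $a\otimes b=\epsilon\,b\otimes a$. If $A$ and $A_2$ are complete, then $A$ has finite exponent.
\end{lem}

\begin{proof}
A complete torsion group has finite exponent \cite[\S54]{Fuc}. So suppose that $a\in A$ has infinite order.

For complete groups there is a natural isomorphism $A\cong\Ext(\Q/\Z,A)$. Thus they are $\widehat\Z$-modules, and all homomorphisms between them are $\widehat\Z$-linear. The product $A\times A\to A_2$ is therefore $\widehat\Z$-bilinear. For $u\in\widehat\Z$ we get
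\[ (ua)\cdot a=a\cdot(ua),\qquad(ua)\cdot(ua)=a\cdot(u^2a). \]
If $\epsilon=-1$, read the first equation in the exterior algebra on $A\otimes\Q$. If $\epsilon=1$, read the second in the polynomial algebra on $A\otimes\Q$. In both cases $ua=qa$ in $A\otimes\Q$ for some $q\in\Q$.

The polynomial $f(x)=(x^2-13)(x^2-17)(x^2-221)$ has a root in every $\Z_p$, and hence a root $u\in\widehat\Z$. For this $u$ we obtain $f(q)=0$. But $f$ has no rational root.
\end{proof}

\begin{thm}\label{necessary}
If the tower of $E$ converges, then \textup{(a)} and \textup{(b)} hold.
\end{thm}

\begin{proof}
By Prop.~\ref{neca}, the spectrum $\widetilde S\simeq\Sigma^\infty\mc G_1$ is connected. Let $j\le0$, and compare the sequences \eqref{J} for $\widetilde S$ and $N_2$ using the surjections of Prop.~\ref{Jcalc}. The group $\Hom(\Q,\pi_jN_2)$ is a quotient of $\Hom(\Q,\pi_j\widetilde S)=0$. The group $\Ext(\Q,\pi_jN_2)$ is a subquotient of $\pi_{j-1}J\widetilde S=0$. So $\pi_jN_2$ is complete. Hence $\pi_j\Gamma\g$ and $\pi_j\D_2\Gamma\g$ are complete for all $j\le0$.

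If (b) fails, let $j\le0$ be least such that $A=\pi_j\Gamma\g$ does not have finite exponent. Then $\tau_{\geq j}\Gamma\g\to\Gamma\g$ is an isogeny. So $\pi_{2j}\D_2\Gamma\g$ is isogenous to the group $A_2$ formed with $\epsilon=(-1)^j$. This contradicts Lemma \ref{alg}.
\end{proof}

\section{Disconnected structure groups}\label{disc}

If $\sigma$ is in the image of $\pi_0\mc G$, then translation by a section identifies $E_\sigma$ with $E$. It remains to treat the $E_\sigma$ that have no section. Call $\sigma$ \emph{essential} if the map in condition (c) is nonzero. By Poincar\'e duality, that map is
\[ \deg:\pi_0\Gamma\big(C_*(E_\sigma;\Q)\big)\ra\pi_0\Gamma(H\Q)=\Q, \]
where chains are taken fiberwise.

\begin{lem}\label{torsor}
Suppose that $\pi_kG$ is finitely generated for $k\geq1$. If $\sigma$ is essential, then $S_\infty E^\bullet_\sigma\neq0$. Otherwise the tower $\{S_rE_\sigma^\bullet\}$ has pro-zero homology.
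\end{lem}

\begin{proof}
Let $T$ be the fiberwise rationalization of $E_\sigma$. Suppose first that $T$ has a section. Then $\sigma$ is essential and $\hH^0(E_\sigma^\bullet;\Q)\neq0$, so the homotopy groups of $\{S_rE^\bullet_\sigma\}$ are not all pro-zero. A tower of countable groups with $\lim^1=0$ is Mittag-Leffler \cite{Gra}, and so it is pro-zero if its limit also vanishes. Hence $S_\infty E^\bullet_\sigma\neq0$.

Now suppose that $T$ has no section. We will show that $\sigma$ is inessential and that the homology is pro-zero. Since $E_\sigma$ is an $E$-torsor, $T$ is the bundle of paths in $B_\Q$ from the base section to another section $b$. Let $k$ be least such that $\tau_{\le k}T$ has no section. Then $b$ is null in $\tau_{\le k}B_\Q$. Its image in $\tau_{\le k+1}B_\Q$ therefore comes from a section $o$ of $\mc H=\Sigma^{k+1}H(\pi_kE\otimes\Q)$. Up to the sign of $o$, the bundle $\tau_{\le k}T$ is the fiber over $o$ of the $k$-invariant $\tau_{<k}E_\Q\to\Omega^\infty\mc H$.

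The equivalence $\lambda:E_\Q\simeq\Omega^\infty\g_\Q$ identifies this $k$-invariant with that of $\g_\Q$, which is a map of complexes $\kappa$. So we have a square over $M$
\[ \xymatrix{
T\ar[r]\ar[d]&\Omega^\infty\tau_{<k}\g_\Q\ar[d]^-{\Omega^\infty\kappa}\\
M\ar[r]^-o&\Omega^\infty\mc H ,} \]
and $o$ is not in the image of $\pi_0\Gamma\kappa$. Choose $\ell:\Gamma\mc H\to H\Q$ with $\ell\circ\Gamma\kappa=0$ and $\ell(o)=1$. Passing to fiberwise chains in the square shows that $\deg(z)\,o$ is in the image of $\pi_0\Gamma\kappa$ for every $z$. So $\deg=0$.

The square also gives two factorizations of a single map
\[ S_dT^\bullet\ra\Tot_d\mc H^\bullet=\Gamma\mc H\overset\ell\ra H\Q. \]
One shows that this map is zero, and the other shows that it is the unit class. So $1=0$ in $\hH^0(E^\bullet_\sigma;\Q)$. By finite generation, this ring is $\hH^0(E^\bullet_\sigma;\Z)\otimes\Q$. By Prop.~\ref{neg}, $1=0$ already in $\hH^0(E^\bullet_\sigma;\Z)$. Every $\hH^*(E^\bullet_\sigma;A)$ is a module over this ring, so Lemma \ref{pro} finishes the proof.
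\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Prop.~\ref{model}, we may replace the tower by the wedge of the towers of the $E_\sigma$. If the wedge converges then so does each summand, being a retract. Thm.~\ref{necessary} then gives (a) and (b). Condition (c) is automatic under the first hypothesis of the theorem. Under the second it follows from Lemma \ref{torsor}, since $\Sigma^\infty_+\Gamma(E_\sigma)=0$ when there is no section.

Conversely, assume (a), (b) and (c). The summands for $\sigma$ in the image of $\pi_0\mc G$ are copies of the tower of $E$, which converges strongly by Thm.~\ref{sufficient}. Any remaining summands converge strongly to zero by Lemma \ref{torsor}. The tower of $E_\sigma$ depends only on the coset of $\sigma$, so only finitely many different towers occur. Hence their wedge converges strongly. Strong convergence implies convergence by Lemma \ref{pro}.
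\end{proof}

\section{The limit of the tower}\label{limit}

Assume the hypotheses of Theorem \ref{C}, so that $E=\mc P^\ad$ and $\mc B=B\mc G$. The space $\mc B$ is nilpotent with finitely generated homotopy groups. Put $\pi=\pi_0\mc G$ and $\Lambda=\Z[\pi]$. We use the Artin--Rees property of finitely generated nilpotent groups: $\Lambda$ is Noetherian, and $U\mapsto\{U/I^kU\}_k$ is an exact functor from finitely generated modules to pro-modules (see \cite{BD}).

Let $N$ be the fiberwise suspension spectrum $\Sigma^\infty_+$ of the path fibration of $\mc B$. Then $N_*=F$ and $\Cob(N)^n=\Sigma^\infty_+\mc B^{\times n}$. The next lemma is a stable form of Dwyer's exotic convergence theorem \cite{Dw2}.

\begin{lem}\label{exotic}
There is a pro-isomorphism $\{\pi_j\Tot_r\Cob(N)\}_r\cong\{\pi_jF/I^k\pi_jF\}_k$ under $\pi_jF$.
\end{lem}

\begin{proof}
The homology groups of the universal cover of $\mc B$ are finitely generated nilpotent $\Lambda$-modules. So its chain complex is equivalent to a complex of finitely generated free $\Lambda$-modules. By the Artin--Rees property,
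\[ H_*(\mc B;U)\ra\{H_*(\mc B;U/I^kU)\}_k \]
is a pro-isomorphism in each degree for $U=\Lambda$. By exactness, the same is true when $U$ is the tensor product of $\Lambda$ with a finitely generated abelian group. Each $U=\pi_iF$ has this form.

For fixed $r$, it follows that $\Tot_r\Cob(HU)\to\{\Tot_r\Cob(H(U/I^kU))\}_k$ is a pro-isomorphism on homotopy groups. For fixed $k$, Lemma \ref{dwyer} applies to $U/I^kU$. So $\{\pi_j\Tot_r\Cob(HU)\}_r$ is $\{U/I^kU\}_k$ for $j=0$, and is pro-zero otherwise. Now use the Postnikov tower of $N$, recalling that $\Tot_r\Cob$ is exact and preserves connectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Consider the maps of cosimplicial spaces under $\mc G$
\[ E^s\ra Q^s\times\mc B^{\times s}\longleftarrow\mc B^{\times s}. \]
The first is a $\Z$-equivalence by \eqref{bar}. The second is an $\Fp$-equivalence by Thm.~\ref{thin} and Lemma \ref{prod}. Hence
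\[ (P_\infty F)^\wedge_p\simeq\lim_r\,(\Tot_r\Cob(N))^\wedge_p. \]
Each $\Tot_r\Cob(N)$ has finitely generated homotopy groups, so completion tensors them with $\Z_p$. By Lemma \ref{exotic}, the resulting tower of groups is pro-isomorphic to the tower of surjections $\{(\pi_jF/I^k\pi_jF)\otimes\Z_p\}$. This gives the formula in (1).

If $\pi$ is a finite $p$-group, then $\pi_jF$ is finitely generated and its $(p,I)$-adic topology is the $p$-adic one. So $F^\wedge_p\simeq(P_\infty F)^\wedge_p$. Conversely, reducing such an equivalence mod $p$ gives $\Fp[\pi]\cong\lim_k\Fp[\pi]/I^k$ on $\pi_0$. The left side is countable, and the right side is finite or uncountable. So $\pi$ is finite and $I$ is nilpotent mod $p$, which forces $\pi$ to be a $p$-group.

The fiber in (2) is $JP_\infty F\simeq J\Sph\vee J\widetilde S$. If $W$ has finitely generated homotopy groups, \eqref{J} gives $\pi_jJW\cong\pi_{j+1}W\otimes\widehat\Z/\Z$, which depends only on $\pi_{j+1}W\otimes\Q$. By Prop.~\ref{lin}(4), we have $\pi_*\D_w\Gamma\g\otimes\Q\cong\Sym^w\mathfrak h$. So (2) follows from Prop.~\ref{Jcalc}.
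\end{proof}

\end{document}
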